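\documentclass[a4paper,10pt,twocolumn,amsmath,amssymb,nofootinbib,aps,prl]{revtex4-1}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Galactic dynamics from a critical Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the radial acceleration relation of galaxies from a quantum
Hamiltonian that contains no free function. Dark energy is assumed to
carry spin-1 excitations with a gravitational dipole moment, at the
de Sitter temperature and at the threshold of Bose-Einstein condensation.
We compute their free energy exactly in the macroscopic limit, for an
arbitrary distribution of baryons. On large scales the resulting force
obeys the Bekenstein-Milgrom equation, and the square root of MOND
emerges as the critical isotherm of the gas. Once the density is
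calibrated on the Tully-Fisher relation, the acceleration around
spherical sources agrees with the formula of McGaugh {\sl et al.} within
$4\%$ at all accelerations. A dipole size of $10$~pc is enough to satisfy
the Cassini bound, whatever the Galactic environment. The large-scale
theory has a covariant description as an anisotropic fluid, in which
light and stars feel the same potential.
\end{abstract}

\maketitle

In the $\Lambda$CDM model, the flat rotation curves of galaxies are due
to haloes of dark matter. The observed acceleration is nevertheless
closely tied to the Newtonian acceleration $a_B$ of the baryons alone.
McGaugh {\sl et al.}~\cite{MLS} found that it is well described by
$a=a_B+a_{DF}$, where the ``dark force'' (DF) term is
\begin{equation}\label{rar}
a_{DF}=a_0f_0(y),\quad f_0(y)=\frac{y}{e^{\sqrt y}-1},\quad
y=\frac{a_B}{a_0}.
\end{equation}
The constant $a_0\simeq1.2\times10^{-10}\,{\rm m\,s^{-2}}$ is close to
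$H/2\pi$, with $H$ the Hubble constant.\footnote{We set
$c=\hbar=k_B=1$. Numerical estimates use the measured $a_0$.}
For $y\ll1$ one recovers the law $a=\sqrt{a_0a_B}$ of Modified Newtonian
Dynamics (MOND)~\cite{Milgrom,WP}, and with it the baryonic Tully-Fisher
relation.

Following the idea that the DF is a response of dark energy (DE) to
baryons~\cite{Verlinde,Corp}, Cadoni and Tuveri~\cite{CT} read the
denominator of Eq.~(\ref{rar}) as a Bose factor at the de Sitter (dS)
temperature. Their argument involves a single energy level
$\varepsilon$. Its dependence $\varepsilon\propto\sqrt{a_B}$ comes from a
postulate on the force exerted by one quantum, which they later recast as
a thermal equivalence principle~\cite{CT2}. There is no Hamiltonian, and
only spherical sources are covered.

Other approaches leave related gaps. Interpolating functions have been
obtained from quantum statistics on a holographic screen~\cite{Pazy} and
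from fluctuations of the spin connection~\cite{KK}, but as force laws for
a test particle. Theories of gravitational
polarization~\cite{Blanchet,Hajdukovic}, of superfluid dark
matter~\cite{BK} and of a preferred foliation~\cite{BM} can treat general
sources, but their response function is chosen to fit the phenomenology.
There is also an observational obstacle. When Eq.~(\ref{rar}) is inserted
in the standard MOND field equations, it predicts a Solar System
quadrupole in $8.7\sigma$ tension with Cassini ranging~\cite{DHF}.

In this letter we obtain the DF from a many-body Hamiltonian with only
quadratic and quartic terms in the boson field. We keep the temperature
and the vanishing chemical potential of Ref.~\cite{CT}, but the energy
levels are now {\sl linear} in the gravitational field. We derive the
square root, the whole interpolating function and the field equation for
sources without symmetry. We then bound the force in the Solar System and
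give a covariant description. The function we find differs slightly from
$f_0$, and we show that some difference is unavoidable for an equilibrium
medium coupled linearly to baryons.

\section{The model}

We work in the weak field approximation. The baryons have any density
$\rho$ of finite mass and bounded support, point masses included, and
$\vv a_B$ is their Newtonian field. The DE medium fills a ball $\Omega$
of arbitrary radius $R$. Integrals with no stated domain and norms
$\|\cdot\|$ in $L^2$ extend over all space. The subscripts $L$ and $T$
denote the curl-free and divergence-free parts of a vector field.
We make three assumptions.

First, the excitations of the medium are spin-1 bosons with energy
$q^2/2m_*$ at momentum $q$. As for magnons, $m_*$ is a parameter of the
dispersion law and is not a gravitating rest mass. Each boson carries a
mass dipole moment equal to its spin $\vv S$. This is the parity-odd
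spin-gravity coupling of Refs.~\cite{LO}, with unit strength and
restricted to the dark sector. The moment is spread over a radius $\ell$,
so the polarization operator is
\begin{gather}
\hat{\vv P}(\vv x)=\sum_i\vv S_i\,w(\vv x-\vv x_i),\nonumber\\
w(r)=\frac{15}{8\pi\ell^3}\max\Big(1-\frac{r^2}{\ell^2},\,0\Big),
\label{w}
\end{gather}
with $\int w=1$. This profile is chosen only to make constants explicit.

Second, the Hamiltonian of the medium is
\begin{equation}\label{ham}
\mathcal H=-\sum_i\frac{\Delta_i}{2m_*}-\int\vv a_B\cdot\hat{\vv P}
+2\pi G\int\hat{\vv P}_T^{\,2},
\end{equation}
with Neumann conditions on $\partial\Omega$. The last term is the
Newtonian self-energy $-2\pi G\int\hat{\vv P}_L^2$ of the dipoles plus a
short-range term $2\pi G\int\hat{\vv P}^2$. With this choice the spins
respond to
\begin{equation}\label{D}
\vv D=\vv a_B-4\pi G\,\vv P_T,\qquad \nabla\cdot\vv D=-4\pi G\rho,
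\end{equation}
a flux whose only sources are the baryons. This is how we implement the
hypothesis that DE reacts to baryonic matter.

Third, the medium is in equilibrium at $T=H/2\pi$, and we define $a_0=T$.
Its density is that of an uncondensed ideal gas whose chemical potential
tends to zero,
\begin{equation}\label{crit}
n=\frac{z}{\lambda^3},\quad z=3\zeta(\tfrac32)=7.8371,\quad
\lambda^2=\frac{2\pi}{m_*T}.
\end{equation}
Baryons polarize the medium without compressing it. Equilibrium therefore
means minimizing
\begin{equation}
\mathcal F=\frac{\langle\mathcal H\rangle-T\mathcal S}{nT}
\end{equation}
over all states in Fock space with finite energy and mean density $n$
everywhere in $\Omega$. Here $\mathcal S$ is the von Neumann entropy. We
call these states admissible and denote the infimum by $F_\lambda$.

The force needs no further postulate. The second term of
Eq.~(\ref{ham}) equals $\int\rho\,\hat\phi$, where
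$\Delta\hat\phi=-4\pi G\,\nabla\cdot\hat{\vv P}$. Baryons thus feel the
additional acceleration $-\nabla\langle\hat\phi\rangle$, which is
\begin{equation}\label{force}
\vv a_{DF}=\alpha a_0\langle\hat{\vv m}\rangle_L,\quad
\hat{\vv m}=\frac{\hat{\vv P}}{n},\quad \alpha=\frac{4\pi Gn}{T}.
\end{equation}

The model has two parameters, $\alpha$ and $\ell$. We shall take
$\alpha\simeq0.58$ and $\ell=10$~pc. The energy density $nT$ is then
about $1\%$ of that of DE. A horizon volume contains $0.03/(GH^2)$
quanta, which is the area scaling of corpuscular models~\cite{Corp}. The
thermal wavelength is $\lambda\simeq3\times10^{-14}$~m, or
$10^{-31}\ell$. The relevant limit is therefore $\lambda\to0$ at fixed
$\alpha$, $\ell$, $R$ and $\vv y=\vv a_B/a_0$.

\section{Determination of the polarization}

The result is expressed through two functions,
\begin{align}
W(y)&=y+\frac1z\sum_{j=0}^{2}\Li_{5/2}(e^{-jy}),\label{W}\\
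M(y)&=W'(y)=\frac1z\sum_{k\ge1}\frac{3-e^{-ky}-2e^{-2ky}}{k^{3/2}},
\label{M}
\end{align}
where $\Li_\nu(x)=\sum_{k\ge1}x^k/k^\nu$. They also describe an ideal
spin-1 gas in a uniform magnetic field~\cite{spinor}. The function $M$ is
continuous, increasing and concave, with $M(0)=0$ and $M(\infty)=1$.
Hence $W(|\vv h|)$ is a convex function of $\vv h$, with continuous
gradient $\vv M(\vv h)=M(|\vv h|)\,\vv h/|\vv h|$.

For square integrable, divergence-free fields $\vv b$, define
\begin{equation}\label{J}
J[\vv b]=\int_\Omega W(|\vv h|)+\frac{\|\vv b\|^2}{2\alpha},\quad
\vv h=w*(\vv y+\vv b).
\end{equation}
This functional is continuous, coercive and strictly convex. It has a
unique minimizer, which is characterized by
\begin{equation}\label{EL}
\vv b=-\alpha\,\vv m_T,\qquad \vv m=w*\big[1_\Omega\vv M(\vv h)\big].
\end{equation}
From now on $\vv b$, $\vv h$ and $\vv m$ refer to this minimizer. Note
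that $\vv h$ is continuous.

Our main result is that, for every locally integrable field $\vv y$,
\begin{equation}\label{main}
\lim_{\lambda\to0}F_\lambda=-J[\vv b],\qquad
\lim_{\lambda\to0}\langle\hat{\vv m}\rangle=\vv m.
\end{equation}
The second limit is uniform in space and holds for any admissible states
with $\mathcal F-F_\lambda\to0$. We prove this by matching two bounds, as
is customary for long-range forces and semiclassical Bose
gases~\cite{LP,DS}.

Fix $\delta>0$ and introduce the one-particle operators
\begin{equation}
K=-\frac{\lambda^2}{4\pi}\Delta,\qquad
V=\delta+|\vv h|-\vv h\cdot\vv S .
\end{equation}
The matrix $V(\vv x)$ has eigenvalues $\delta+j|\vv h|$, with $j=0,1,2$.
Completing the square in Eq.~(\ref{ham}) and using Eq.~(\ref{EL}), we
find for every admissible state
\begin{align}
\mathcal F={}&\mathcal G-\int_\Omega(\delta+|\vv h|)
-\frac{\|\vv b\|^2}{2\alpha}\nonumber\\
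&+\frac\alpha2\Big\langle\int(\hat{\vv m}-\vv m)_T^2\Big\rangle,
\label{id}
\end{align}
where $n\mathcal G=\langle\sum_i(K+V)_i\rangle-\mathcal S$.

{\sl Lower bound.} The last term of Eq.~(\ref{id}) is non-negative. The
Gibbs variational principle and the Golden-Thompson
inequality~\cite{GT}, $\Tr e^{-A-B}\le\Tr e^{-A}e^{-B}$, give
\begin{align}
\mathcal G&\ge-\frac1n\sum_{k\ge1}\frac1k\Tr e^{-k(K+V)}\nonumber\\
&\ge-\frac1z\sum_{k\ge1}\frac1k\int_\Omega
\lambda^3e^{-kK}(\vv x,\vv x)\,\tr e^{-kV(\vv x)},
\end{align}
where $\tr$ is the trace over spin. By the short-time asymptotics of the
Neumann heat kernel~\cite{heat}, $\lambda^3e^{-kK}(\vv x,\vv x)$ tends to
$k^{-3/2}$ at interior points, and its integral tends to
$k^{-3/2}|\Omega|$. Being positive, it therefore converges in
$L^1(\Omega)$. Since $e^{-kK}\le e^{-K}$, the $k$th term is at most a
constant times $e^{-k\delta}$, and we may take the limit term by term:
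\begin{equation}
\liminf_{\lambda\to0}\mathcal G\ge
-\frac1z\int_\Omega\tr\Li_{5/2}(e^{-V}).
\end{equation}
Letting $\delta\to0$ in Eq.~(\ref{id}) gives
$\liminf F_\lambda\ge-J[\vv b]$.

{\sl Upper bound.} We build a trial state from a thermal cloud and a
condensate. Let $\chi$ be smooth, real, normalized in $L^2$ and supported
within a distance $d$ of the origin. Set
$\chi_{\vv r,\vv q}(\vv x)=e^{i\vv q\cdot\vv x}\chi(\vv x-\vv r)$, and
let $\Omega_d$ be the concentric ball of radius $R-d$. The cloud is the
number-conserving Gaussian state with one-particle density matrix
\begin{gather}
\gamma=\int_{\Omega_d}\!d^3r\!\int\!\frac{d^3q}{(2\pi)^3}\,
|\chi_{\vv r,\vv q}\rangle\langle\chi_{\vv r,\vv q}|\otimes
N(\vv r,\vv q),\nonumber\\
N=\big(e^{\lambda^2q^2/4\pi+V(\vv r)}-1\big)^{-1}.
\end{gather}
The wave packets, taken over all $\vv r$ and $\vv q$, resolve the
identity, so $0\le\gamma\le1/\delta$. The density of the cloud is
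$n\,t(\vv x)$, where
\begin{equation}
t=z^{-1}\chi^2*\big[1_{\Omega_d}\tr\Li_{3/2}(e^{-V})\big]
\end{equation}
is smooth, independent of $\lambda$ and bounded away from $1$. We
displace the boson field by $\varphi=\sqrt{n(1-t)}\,\xi$, where
$\xi(\vv x)\in\mathbb C^3$ is a smooth unit spinor. The resulting state
has density exactly $n$, so it is admissible.

The displacement is unitary, so the entropy is $\Tr\Sigma(\gamma)$ with
$\Sigma(x)=(1+x)\ln(1+x)-x\ln x$. Since $\Sigma$ is concave, Jensen's
inequality in each eigenvector of $\gamma$ gives the Berezin-Lieb
bound~\cite{BL},
\begin{equation}
\mathcal S\ge\int_{\Omega_d}\!d^3r\!\int\!\frac{d^3q}{(2\pi)^3}
\tr\Sigma(N).
\end{equation}
The mean of $K$ in a wave packet is
$\lambda^2(q^2+\|\nabla\chi\|^2)/4\pi$, and its mean in the condensate is
$O(\lambda^2)$ per particle. Integrating over $\vv q$, we obtain
\begin{equation}\label{up}
\mathcal G\le-\frac1z\int_{\Omega_d}\!\tr\Li_{5/2}(e^{-V})
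+\int_\Omega\xi^\dagger V\xi+O(\lambda^2).
\end{equation}

It remains to control the last term of Eq.~(\ref{id}), which can only
increase if we drop the projection $T$. By Wick's theorem, a one-body
observable $\sum_iA_i$ has variance
\begin{multline}
\Tr[A\gamma A(1+\gamma)]+\langle A\varphi,(1+2\gamma)A\varphi\rangle\\
\le(1+2/\delta)\,\|A\|_{\rm op}^2\,n|\Omega|.
\end{multline}
For a component of $\hat{\vv m}(\vv x)$ we have
$\|A\|_{\rm op}\le w(0)/n$, and $A=0$ when $\vv x$ is outside a fixed
bounded set. The fluctuations thus contribute $O(\lambda^3)$. What is
left is $\frac\alpha2\|\langle\hat{\vv m}\rangle-\vv m\|^2$, which does
not depend on $\lambda$.

After taking $\lambda\to0$, we send $d$ and $\delta$ to zero and let
$\xi$ tend in $L^2$ to the state with spin $+1$ along $\vv h$ (any state
where $\vv h=0$). Smooth unit spinors suffice for this. Indeed, a smooth
approximation to the target has an image of measure zero in
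$\mathbb C^3$, so it can be shifted slightly to avoid the origin and then
normalized.

In this limit $\int\xi^\dagger V\xi\to0$. Write
$L_j=\Li_{3/2}(e^{-j|\vv h|})$. The cloud contributes $(L_0-L_2)/z$ to
the mean spin along $\vv h$, and the condensate contributes
$1-(L_0+L_1+L_2)/z$. Their sum is $M(|\vv h|)$, so
$\langle\hat{\vv m}\rangle\to\vv m$ in $L^2$. Equations (\ref{id}) and
(\ref{up}) now give $\limsup F_\lambda\le-J[\vv b]$. This proves the
first limit in Eq.~(\ref{main}).

{\sl Convergence of the polarization.} Take admissible states with
$\mathcal F-F_\lambda\to0$. Use them as trial states for the field
$\vv y+\epsilon\vv e$, where $\vv e(\vv x)$ is any smooth field. This
changes $\mathcal F$ by
$-\epsilon\int\vv e\cdot\langle\hat{\vv m}\rangle$. On the other hand,
evaluating the new $J$ at the old $\vv b$ shows that the limiting free
energy in the new field is at least
$-J[\vv b]-\epsilon\int\vv e\cdot\vv m-o(\epsilon)$. Hence
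\begin{equation}
\limsup_{\lambda\to0}\ \epsilon\int\vv e\cdot
\big(\langle\hat{\vv m}\rangle-\vv m\big)\le o(\epsilon)
\end{equation}
for both signs of $\epsilon$, which gives weak convergence. In every
admissible state
\begin{equation}\label{sigma}
\langle\hat{\vv m}\rangle=w*\boldsymbol\sigma,\qquad
|\boldsymbol\sigma|\le1_\Omega,
\end{equation}
where $\boldsymbol\sigma$ is the local spin per particle. These fields
are uniformly Lipschitz and have a common bounded support, so the
convergence is uniform. This completes the proof.

\section{The radial acceleration}

By Eqs.~(\ref{D}), (\ref{force}), (\ref{EL}) and (\ref{main}), the flux
is $\vv D=a_0(\vv y+\vv b)$. The total acceleration
$\vv a=\vv a_B+\vv a_{DF}$ is curl-free and satisfies
\begin{equation}\label{field}
\vv a=\vv D+\alpha a_0\,w*\big[1_\Omega\vv M(w*\vv D/a_0)\big].
\end{equation}

Galaxies are much larger than $\ell$, so we consider $\ell\to0$. Label
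the functional (\ref{J}) and its minimizer by $\ell$, with $\ell=0$
meaning no smoothing. Since $0\le W'\le1$ and
$\|w*\vv b\|\le\|\vv b\|$, we have
\begin{align*}
J_\ell[\vv b_0]&\le J_0[\vv b_0]+o(1),\\
J_\ell[\vv b_\ell]&\ge J_0[w*\vv b_\ell]-o(1)\ge J_0[\vv b_0]-o(1).
\end{align*}
The errors are the changes in $L^1(\Omega)$ caused by smoothing
$\vv y+\vv b_0$ and $\vv y$, respectively. Convexity then gives
\begin{equation}
\|\vv b_\ell-\vv b_0\|^2\le
2\alpha\big(J_\ell[\vv b_0]-J_\ell[\vv b_\ell]\big)\to0 .
\end{equation}
As $\vv M$ is bounded and continuous, $\vv a_{DF}$ also converges in
$L^2$. In the limit, $\vv a=\vv D+\alpha a_0\vv M(\vv D/a_0)$ in
$\Omega$. Inverting this relation and writing $\vv a=-\nabla\phi$, we
obtain the Bekenstein-Milgrom equation~\cite{AQUAL},
\begin{equation}\label{aqual}
\nabla\cdot\big[\mu(|\nabla\phi|/a_0)\nabla\phi\big]=4\pi G\rho,
\end{equation}
with a definite interpolating function:
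\begin{equation}\label{mu}
\mu\big(y+f(y)\big)=\frac{y}{y+f(y)},\qquad f=\alpha M .
\end{equation}
No symmetry of the source has been used.

For a spherical source centred in $\Omega$, the choice $\vv b=0$ solves
Eq.~(\ref{EL}), because a radial field has no divergence-free part.
Therefore $a_{DF}=a_0f(a_B/a_0)$, independently of $R$.

For $0<x<2\pi$ the Bose function has the expansion~\cite{Robinson}
\begin{equation}\label{rob}
\Li_{3/2}(e^{-x})=-2\sqrt{\pi x}
+\sum_{k\ge0}\zeta(\tfrac32-k)\frac{(-x)^k}{k!}.
\end{equation}
At small $y$ this gives $M\simeq(\kappa/z)\sqrt y$, where
$\kappa=2\sqrt\pi(1+2\sqrt2)=13.5714$. The square root has a simple
origin. The field moves into the condensate the soft quanta of the two
upper spin states, those with energy $xT$ and $x\lesssim y$. In three
dimensions their number is proportional to
$\int_0^y\sqrt x\,dx/(e^x-1)\simeq2\sqrt y$.

Rotation curves are therefore asymptotically flat, with
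$v^4=(\alpha\kappa/z)^2\,Gm_Ba_0$ for a baryonic mass $m_B$. We fix
$\alpha=z/\kappa=0.57747$ to match the observed Tully-Fisher
normalization. This leaves no freedom in the position or the shape of the
transition:
\begin{equation}\label{law}
\boxed{\ \frac{a_{DF}}{a_0}=
\frac{3\zeta(\frac32)-\Li_{3/2}(e^{-y})-2\Li_{3/2}(e^{-2y})}
{2\sqrt\pi\,(1+2\sqrt2)}\ }
\end{equation}
with $y=2\pi a_B/H$. The total acceleration agrees with that of McGaugh
{\sl et al.} within $4\%$:
\begin{equation}\label{four}
|f-f_0|<0.04\,(y+f_0)\quad\text{for all }y>0 .
\end{equation}
This is $0.018$~dex, about half the intrinsic scatter of $0.034$~dex
inferred for the relation~\cite{Desmond}.

To prove Eq.~(\ref{four}), put $s=\sqrt y$ and first take $s\le1$.
Equation~(\ref{rob}) gives $f=s+\sum_{k\ge1}c_ks^{2k}$, where
\begin{equation}
c_k=\frac{(-1)^{k+1}(1+2^{k+1})\,\zeta(\frac32-k)}{\kappa\,k!}.
\end{equation}
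Thus $c_1=-0.53803$, $c_2=0.06893$ and $c_3=-0.00532$. For $k\ge2$, the
functional equation
\[
|\zeta(\tfrac32-k)|=\sqrt2\,(2\pi)^{\frac12-k}\,
\Gamma(k-\tfrac12)\,\zeta(k-\tfrac12)
\]
implies $|c_{k+1}|<|c_k|/\pi$. The terms with $k\ge3$ therefore add up to
less than $0.0079s^6$ in modulus. Also,
$f_0=s-s^2/2+s^3/12-\theta s^5/720$ with $0<\theta<1$. It follows that
\begin{gather*}
0<f_0-f<0.0381s^2+0.0834s^3-0.061s^4,\\
y+f_0>s+s^2/2+0.08s^3 .
\end{gather*}
It is then enough that $0.0181s+0.0802s^2-0.061s^3<0.04$, and the maximum
of this cubic on $[0,1]$ is below $0.038$.

For $y\ge1$ we must show
\[
0.96f_0-0.04y<f<1.04f_0+0.04y .
\]
The function $f_0$ has a single maximum, below $0.648$. It exceeds
$0.558$ on $[1,6.25]$ and $0.33$ on $[6.25,14.44]$, while $0.04y>\alpha$
for $y\ge14.44$. The right inequality then follows from $f<\alpha$. For
$y\ge2$ the left one follows from $f\ge f(2)>0.564$. On $[1,2]$ both
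functions are concave, since $f_0''$ has the sign of $s\coth(s/2)-3$. The
chord of $f$ and the tangent to $f_0$ at $y=5/4$ give
\begin{align*}
f&\ge0.5249+0.039\,(y-1),\\
f_0&\le0.5866+0.0824\,(y-1),
\end{align*}
which imply the left inequality on this last interval.

Exact agreement is impossible for any medium of this kind. Suppose that
the Hamiltonian depends linearly on $\rho$, that equilibrium minimizes
the free energy over a set of states independent of $\rho$, and that
$a_{DF}$ is the whole force of the medium. Use the equilibrium state for
each of two sources as a trial state for the other. Adding the two
inequalities gives $\int(\rho_1-\rho_2)(\phi_1-\phi_2)\le0$ for the dark
potentials. For spherical sources of equal total mass, an integration by
parts turns this into
\begin{equation}
\int_0^\infty\big[m_{B,1}(r)-m_{B,2}(r)\big]
\big[a_{DF,1}-a_{DF,2}\big]\,dr\ge0 .
\end{equation}
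Now take a point mass surrounded by a thin shell, placed at either of two
nearby radii. It follows that any continuous law $a_{DF}(a_B)$ must be
non-decreasing. A similar restriction is known for scalar fields in
MOND~\cite{ZF}. But $f_0(9/4)=0.6462$ and $f_0(16)=0.2985$. At one of
these two points, the relative error in the total acceleration must
therefore exceed $0.347/19.2$, or $1.8\%$.

\section{The Solar System}

For $y\gg1$, Eq.~(\ref{law}) saturates at $0.58a_0$. Planetary orbits
exclude such an acceleration towards the Sun. However, the Solar System
is much smaller than $\ell$, so the smoothing must be kept. We give a
bound that holds in every admissible state, and hence for any
distribution of stars and gas.

Let $u$ be the decaying solution of $\Delta u=w$. By Eqs.~(\ref{force})
and (\ref{sigma}),
$\vv a_{DF}=\alpha a_0\nabla\nabla\cdot(u*\boldsymbol\sigma)$. The
quadrupole along a unit vector $\vv e$, in the convention of
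Ref.~\cite{DHF}, is
\begin{align}
Q_2&=\tfrac32\big(e_ie_j-\tfrac13\delta_{ij}\big)\,\partial_ia_{DF,j}
=\tfrac32\alpha a_0\,\partial_kU*\sigma_k,\nonumber\\
U&=g(r)\big(\cos^2\vartheta-\tfrac13\big),\qquad g=u''-u'/r,
\end{align}
where $\vartheta$ is the angle from $\vv e$. In units with $\ell=1$,
Eq.~(\ref{w}) gives $g=-3r^2/4\pi$ for $r<1$ and $g=-3/(4\pi r^3)$ for
$r>1$. The angular average of $|\nabla U|^2$ is
$\frac4{45}(g'^2+6g^2/r^2)$. Applying the Cauchy-Schwarz inequality on
each sphere, we find
\begin{equation}
\int|\nabla U|\le\frac{2}{\sqrt{45}}
\Big(\frac34\sqrt{10}+3\sqrt{15}\Big)<4.18 .
\end{equation}
The trace $\nabla\cdot\vv a_{DF}$ is controlled in the same way by
$\int|\nabla w|=15/4$. Restoring $\ell$,
\begin{gather}
|Q_2|\le3.7\,\frac{a_0}{\ell},\qquad
|\nabla\cdot\vv a_{DF}|\le2.2\,\frac{a_0}{\ell},\label{Q}\\
|\vv a_{DF}(\vv x)-\vv a_{DF}(\vv x')|\le
3.2\,a_0\frac{|\vv x-\vv x'|}{\ell}.\label{lip}
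\end{gather}
The last bound combines the traceless part and the trace of the symmetric
matrix $\partial_ia_{DF,j}$.

For $\ell=10$~pc we obtain $|Q_2|<1.5\times10^{-27}\,{\rm s^{-2}}$. This
whole interval lies within $1.5$ standard deviations of the Cassini
value $(3\pm3)\times10^{-27}\,{\rm s^{-2}}$~\cite{Hees}. By comparison,
Eq.~(\ref{rar}) in unscreened MOND gives
$29\times10^{-27}\,{\rm s^{-2}}$~\cite{DHF}. The effective dark density
is below $1.1\times10^{-18}\,{\rm kg\,m^{-3}}$, a tenth of the limit at
the orbit of Saturn~\cite{Pitjev}. Equation~(\ref{lip}) also shows that a
binary of one solar mass and separation $10^4$~au is Newtonian to about
$3\%$.

Screening MOND below a length scale is a known idea~\cite{Babichev,GQ}.
Here the bounded spin turns it into an inequality that requires no model
of the Galaxy.

\section{Effective fluid description}

Blanchet and Marsat~\cite{BM} considered the action
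\begin{equation}\label{action}
I=\int d^4x\sqrt{-g}\,\Big[\frac{\mathcal R-2\Lambda}{16\pi G}
+\Pi(a)\Big]+I_B .
\end{equation}
Here $a$ is the norm of the acceleration $a^\mu$ of the unit normal
$u^\mu$ to a dynamical time foliation, and the baryonic action $I_B$ is
minimally coupled. They showed that, for an isolated weak source at rest
in this foliation, the time and space potentials of the metric coincide
and obey Eq.~(\ref{aqual}) with $\mu=1-4\pi G\,\Pi'(a)/a$. In their work
the function $\Pi$ is free.

We identify $u^\mu$ with the rest frame of the medium. The gas then fixes
$\Pi$, up to a constant absorbed in $\Lambda$:
\begin{align}
\Pi&=nT\Big[W(y)-W(0)+\frac\alpha2M(y)^2\Big],\nonumber\\
a&=a_0\big[y+\alpha M(y)\big].
\end{align}
Indeed, differentiation gives $\Pi'(a)=nM(y)\equiv P$, so
$\mu=y/(y+\alpha M)$, as required by Eq.~(\ref{mu}). The $\Pi$ term
contributes to Einstein's equations the stress tensor~\cite{BM}
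\begin{equation}
T^{\mu\nu}=\Pi g^{\mu\nu}
+u^\mu u^\nu\nabla_\beta\Big(\frac{Pa^\beta}{a}\Big)
-\frac Pa\,a^\mu a^\nu .
\end{equation}
This is an anisotropic fluid with $p_\perp=\Pi$ and
$p_\parallel=\Pi-aP$. To leading order its energy density is the
polarization density $-\nabla\cdot\vv P$.

In the fluid of Ref.~\cite{CT}, the DF comes from radial pressure and the
spatial metric has no dark term. Light responds to the mean of the two
potentials, so it feels only half of that force. In Eq.~(\ref{action}) it
feels the whole force, as weak lensing by galaxies
indicates~\cite{Brouwer}. This covariant description reproduces the
static theory at $\ell\to0$. It is not derived from Eq.~(\ref{ham})
beyond that regime.

\section{Conclusions}

We have shown that a Bose gas of gravitational dipoles at its
condensation threshold generates MOND for arbitrary baryonic sources. The
square root and the interpolating function follow from the Hamiltonian.
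The resulting radial acceleration is within $4\%$ of the empirical one,
and the same Hamiltonian satisfies the Cassini bound. The model predicts
nearly Newtonian wide binaries. It also predicts a DF that saturates at
$0.58a_0$ in the inner regions of massive galaxies, where
Eq.~(\ref{rar}) decays.

The derivation is exact in the stated limits, but its premises remain
assumptions. The normalization $\alpha$ is calibrated, whereas
Ref.~\cite{CT} fixes its normalization by matching postulates, and $\ell$
is a new length. The square root requires both the coupling to the flux
(\ref{D}) and the critical density (\ref{crit}). A fractional excess
$\eta$ of density, for example, would form a condensate at zero field and
add a constant acceleration of order $\eta a_0$.

Like Ref.~\cite{CT}, we have assumed equilibrium without showing how it
is reached, and the thermal time $1/T$ is cosmological. The static force
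is unchanged if the temperature and the dipole moment are multiplied by a
common factor at fixed $\alpha$, so the mechanism also applies to a
hotter medium. Its relaxation, and its effects in clusters and cosmology,
remain open problems.

\end{document}
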